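\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\Plm}{\mathrm{Plm}}

\begin{document}

\title[Higher order spreading models without $\ell^p$ or $c_0$]
{Higher order spreading models without $\ell^p$ or $c_0$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Argyros, Kanellopoulos and Tyros proved that there is a reflexive space
with an unconditional basis none of whose spreading models, of any
countable order, generates a space containing $c_0$ or some $\ell^p$. We
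give a short proof which treats all orders at once and uses no
transfinite induction. Its basic ingredient is the approximation of a
generating family by a constant vector plus finitely many plegma block
families.
\end{abstract}

\maketitle

\section{Introduction}

The spreading models of A.~Brunel and L.~Sucheston \cite{BS} record the
asymptotic behavior of the sequences in a Banach space. E.~Odell and
Th.~Schlumprecht \cite{OS} constructed a space whose spreading models
contain neither $c_0$ nor any $\ell^p$, and asked whether these spaces
can still be avoided when the passage to a spreading model is iterated.
S.~A.~Argyros, V.~Kanellopoulos and K.~Tyros \cite{AKT} answered the
question. They introduced a transfinite hierarchy of spreading models and
showed that a variant of the Odell--Schlumprecht space avoids $c_0$ and
$\ell^p$ at every level. The purpose of this paper is to give a short
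proof of that theorem.

\subsection{The higher order spreading models}\label{ss:def}
We first recall the definitions of \cite{AKT}. Let $\ff$ be a family of
finite subsets of $\nn$, and let $\widehat\ff$ consist of the initial
segments of its members. The family $\ff$ is \emph{regular thin} if no
member is a proper initial segment of another, and $\widehat\ff$ is
compact in $\{0,1\}^\nn$, closed under taking subsets, and closed under
moving the elements of a set to the right. The \emph{order} of $\ff$ is
the rank of the tree $\widehat\ff$. It is at least $1$ exactly when $\ff$
has a nonempty member, and we shall need nothing else about it.

Write $s(k)$ for the $k$-th element of a set $s\subseteq\nn$. Nonempty
finite sets $s_1,\dots,s_n$ form a \emph{plegma family} if
$s_i(k)<s_j(k)$ for $i<j$, and $s_i(k)<s_j(k+1)$ for all $i,j$, whenever
both sides are defined. Let $1\le\xi<\omega_1$. A sequence $(e_n)_n$ in a
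seminormed space is a \emph{$\xi$-spreading model} of a Banach space $Y$,
in symbols $(e_n)_n\in\SM_\xi(Y)$, if there are a regular thin family
$\ff$ of order $\xi$, vectors $(x_s)_{s\in\ff}$ in $Y$, an infinite set
$M\subseteq\nn$ and a null sequence $(\delta_l)_l$ such that
\begin{equation}\label{eq:AKT}
 \bigg|\,\Big\|\sum_{i=1}^n a_ix_{s_i}\Big\|
 -\Big\|\sum_{i=1}^n a_ie_i\Big\|\,\bigg|\le\delta_l
\end{equation}
whenever $n\le l$, $|a_i|\le1$, and $s_1,\dots,s_n\in\ff$ is a plegma
family of subsets of $M$ with $\min s_1\ge M(l)$. The family of
singletons gives the classical spreading models. The \emph{space
generated} by $(e_n)_n$ is the completion of its linear span modulo the
vectors of seminorm zero.

The result in question is the following \cite[Chapter 14]{AKT}.

\begin{thm}[Argyros--Kanellopoulos--Tyros]\label{main}
There is a reflexive Banach space $X$ with an unconditional basis which
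has the following property. If $1\le\xi<\omega_1$ and
$(e_n)_n\in\SM_\xi(X)$, then neither $c_0$ nor any $\ell^p$,
$1\le p<\infty$, embeds isomorphically into the space generated by
$(e_n)_n$.
\end{thm}

Our proof applies to the space used in \cite{AKT} and also to the
original space of \cite{OS}. The answer to the question on iterated
spreading models is recovered in Corollary~\ref{cor:iter}.

\subsection{Earlier approaches}
The argument of \cite{OS} concerns block sequences. Vectors indexed by a
plegma family may have interlaced supports, and this is the main
difficulty in higher order. In \cite{AKT} it is overcome by a structure
theory. Weakly relatively compact families $(x_s)_{s\in\ff}$ are extended
continuously to $\widehat\ff$ and approximated by canonical tree
decompositions (Chapters 4 and 6), and the trivial, singular and Schauder
basic models are analyzed separately (Chapters 3 and 5). To exclude
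$\ell^1$, a tree decomposition of minimal order is split repeatedly and a
non-distortion result is applied (Chapter 9). A further transfinite
induction excludes $c_0$ and the remaining $\ell^p$ (Chapter 14). The
case of finite order appeared in \cite{AKT1} and the general theory in
\cite{AKT2}. We know of no other proof of Theorem~\ref{main}.

\subsection{An overview of the proof}
In Section~\ref{s:plegma} we replace $(x_s)_{s\in\ff}$ by a locally
constant map on the infinite subsets of $\nn$, which we call an array.
From then on thin families and ordinals play no role.
Section~\ref{s:dec} contains the new ingredient, Theorem~\ref{thm:dec}.
Under a weak lower estimate for block sequences, every array has a
restriction which is uniformly close to a constant plus \emph{finitely
many} plegma block arrays. The block pieces are removed one at a time,
from the right, and a single plegma path shows that finitely many steps
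suffice. This theorem takes the place of all the steps listed above. In
Section~\ref{s:space} we apply it twice: in $\ell^2$, to estimate the
averages of plegma block arrays, and in $X$, to pass to arbitrary arrays.

Several ideas are borrowed. Plegma families, plegma paths, property
$\mathcal P$ and the plan of reducing to the plegma block case by cutting
along plegma pairs are due to \cite{AKT}. (Interlaced pairs also occur in
the work of N.~J.~Kalton \cite{K}.) Proposition~\ref{prop:comp} is a form
of the composition theorem of \cite[Chapter 8]{AKT}, and we prove it by
the same device. The passage to $\ell^2$ and the separation of small from
large weights in Proposition~\ref{prop:block} come from \cite{OS}. The
averaging over signs in Proposition~\ref{prop:lower} is Tong's diagonal
argument (see \cite[Proposition 1.c.8]{LT}).

\subsection{Preliminary notation and quoted results}
All spaces are real. The letters $L,M,N,S,T$ denote infinite subsets of
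$\nn$, and $[M]^\infty$ is the set of infinite subsets of $M$, with the
topology induced by $\{0,1\}^\nn$. For $A,B\subseteq\nn$ we write $A<B$
if $a<b$ for all $a\in A$ and $b\in B$. Sets $A_1,\dots,A_n$ are
\emph{successive} if $A_i<A_j$ whenever $i<j$.

If $Y$ has a basis, $x\in Y$ and $I\subseteq\nn$ is a finite interval,
then $Ix$ is the restriction of $x$ to $I$. We put $P_nx=[1,n]x$ and
$P_0x=0$. Finitely supported vectors are \emph{successive} if their
supports are. The basis is \emph{$1$-unconditional} if multiplying the
coordinates by scalars from $[-1,1]$ never increases the norm.

Apart from elementary facts, we use two classical theorems.
\begin{itemize}
\item (Nash-Williams \cite{NW}; see also \cite{GP}.) A locally constant
map from $[M]^\infty$ into a finite set is constant on $[L]^\infty$ for
some $L\in[M]^\infty$.
\item (James \cite{J}.) A Banach space with an unconditional basis which
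contains no isomorphic copy of $c_0$ or $\ell^1$ is reflexive.
\end{itemize}

\section{Plegma families of infinite sets}\label{s:plegma}

In this section we introduce arrays and the class of sequences that they
generate. We show that this class contains the spreading models of every
order and is stable under taking spreading models of block sequences.

\subsection{The Ramsey property and plegma paths}

\begin{defn}
We denote by $\Plm_n(M)$ the set of all $n$-tuples $(S_1,\dots,S_n)$ of
infinite subsets of $M$ such that
\[
 S_1(1)<\dots<S_n(1)<S_1(2)<\dots<S_n(2)<S_1(3)<\cdots.
\]
These will again be called \emph{plegma families}.
\end{defn}

Notice that a subfamily of a plegma family is a plegma family.

\begin{lem}\label{lem:ramsey}
Let $c$ be a locally constant map from $\Plm_n(M)$ into a compact metric
space and let $\ee>0$. Then $c(\Plm_n(L))$ has diameter less than $\ee$
for some $L\in[M]^\infty$. In particular, if $c$ has finite range, then
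it is constant on some $\Plm_n(L)$.
\end{lem}

\begin{proof}
Partitioning the target into finitely many sets of diameter less than
$\ee$, we are reduced to the second assertion. Send $N\in[M]^\infty$ to
the family $S_i=\{N(i),N(i+n),N(i+2n),\dots\}$, $1\le i\le n$. This map
is continuous and carries $[L]^\infty$ onto $\Plm_n(L)$ for every
$L\in[M]^\infty$. Compose it with $c$ and apply Nash-Williams' theorem.
\end{proof}

\begin{lem}\label{lem:path}
If $M_1\supseteq M_2\supseteq\cdots$ are infinite sets, then there are
$S_1,S_2,\dots$ such that $(S_k,S_{k+1})\in\Plm_2(M_k)$ for every $k$.
\end{lem}

\begin{proof}
List the pairs $(k,i)\in\nn^2$ in a sequence along which $k+2i$ is
nondecreasing. Following the list, choose $S_k(i)\in M_k$ larger than all
the numbers chosen before. Then $S_k(i)<S_{k+1}(i)<S_k(i+1)$ for all $k$
and $i$.
\end{proof}

\subsection{Arrays and their spreading models}

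\begin{defn}
An \emph{array} in a Banach space $Y$ is a bounded, locally constant map
$f:[M]^\infty\to Y$. Its \emph{restrictions} are its restrictions to the
sets $[L]^\infty$ with $L\in[M]^\infty$. We say that $f$ \emph{generates}
a sequence $(e_n)_n$ in a seminormed space if for all $n$ and
$a_1,\dots,a_n\in\rr$,
\begin{equation}\label{eq:gen}
 \Big\|\sum_{i=1}^n a_if(S_i)\Big\|\longrightarrow
 \Big\|\sum_{i=1}^n a_ie_i\Big\|
 \quad\text{as } \min S_1\to\infty,\ (S_i)_{i=1}^n\in\Plm_n(M).
\end{equation}
The class of sequences generated by arrays in $Y$ is denoted by $\A(Y)$.
\end{defn}

\begin{rem}\label{rem:gen}
(i) Since $f$ is bounded, the convergence in \eqref{eq:gen} is uniform
for $(a_i)_{i=1}^n$ in a bounded set. Every restriction of $f$ generates
$(e_n)_n$ too. Passing to subfamilies we see that $(e_n)_n$ is
\emph{spreading}, that is, $\|\sum a_ie_{k_i}\|=\|\sum a_ie_i\|$ whenever
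$k_1<\dots<k_n$.

(ii) Every array has a restriction which generates some sequence. Indeed,
Lemma~\ref{lem:ramsey} and a diagonalization give a restriction for which
the left side of \eqref{eq:gen} converges for all rational coefficients,
hence for all real ones. The limit is a seminorm on $c_{00}$.
\end{rem}

\begin{lem}\label{lem:incl}
For every $1\le\xi<\omega_1$ we have $\SM_\xi(Y)\subseteq\A(Y)$.
\end{lem}

\begin{proof}
Let $\ff$, $M$ and $(x_s)_{s\in\ff}$ satisfy \eqref{eq:AKT}. If
$t\in\widehat\ff\setminus\ff$, then $t\cup\{m\}\in\widehat\ff$ for some
$m$ beyond $t$, and hence for all large $m$. So we may choose
$L\in[M]^\infty$, one element at a time, such that
$t\cup\{m\}\in\widehat\ff$ whenever $t\in\widehat\ff\setminus\ff$,
$t\cup\{m\}\subseteq L$ and $t<\{m\}$.

Every $S\in[L]^\infty$ has an initial segment $s\in\ff$. Otherwise, by
induction, all its finite initial segments would lie in $\widehat\ff$,
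contrary to compactness. As $\ff$ is thin, $s$ is unique and nonempty.
Put $f(S)=x_s$. Then $f$ is locally constant and bounded by
$\|e_1\|+\delta_1$. Nonempty initial segments of the members of a plegma
family form a plegma family, so $f$ generates $(e_n)_n$ by
\eqref{eq:AKT}.
\end{proof}

\subsection{Composition}
Let $E$ be the space generated by $(e_n)_n$, and let $E_{>m}$ be the
closed linear span of $\{e_n:n>m\}$ in $E$. Then $\dim E/E_{>m}\le m$.

\begin{prop}\label{prop:comp}
Let $(e_n)_n\in\A(Y)$, and let $(z_k)_k$ be a bounded sequence in $E$
such that $\lim_k\operatorname{dist}(z_k,E_{>m})=0$ for every $m$. If
$(z_k)_k$ generates $(v_n)_n$ as a classical spreading model, then
$(v_n)_n\in\A(Y)$.
\end{prop}

\begin{proof}
Passing to a subsequence and adding a norm null sequence do not affect
$(v_n)_n$. We may therefore assume that
\[
 z_k=\sum_{i=1}^{l_k}b_{k,i}\,e_{q_k+i},
 \qquad\text{where } l_k\ge1 \text{ and } q_{k+1}=q_k+l_k.
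\]
Let $f$ generate $(e_n)_n$. After relabeling, its domain is
$[\nn]^\infty$. For $S\in[\nn]^\infty$ with $\min S=k$, set
\[
 S^i=\{m+i:m\in S,\ m>k\},\qquad
 g(S)=\sum_{i=1}^{l_k}b_{k,i}\,f(S^i).
\]
The map $g$ is locally constant.

For each $k$ there are finitely many tuples $k_1<\dots<k_n=k$. By
Remark~\ref{rem:gen}(i) there is $h(k)>k+\max_{j\le k}l_j$ such that, for
all these tuples and all $a_1,\dots,a_n\in[-1,1]$,
\begin{equation}\label{eq:comp}
 \bigg|\,\Big\|\sum_{\nu=1}^n a_\nu\sum_{i=1}^{l_{k_\nu}}
 b_{k_\nu,i}\,f(T_{\nu,i})\Big\|
 -\Big\|\sum_{\nu=1}^n a_\nu z_{k_\nu}\Big\|\,\bigg|\le\frac1k
\end{equation}
whenever the sets $T_{\nu,i}$, in lexicographic order, form a plegma
family with $\min T_{1,1}\ge h(k)$. Choose $L$ with $L(t+1)\ge h(L(t))$
for all $t$.

Let $(S_\nu)_{\nu=1}^n\in\Plm_n(L)$ and $k_\nu=\min S_\nu$. If
$m\in S_\nu$, then $m+l_{k_\nu}<h(m)$, so $m+l_{k_\nu}$ is smaller than
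the successor of $m$ in $L$. Hence the sets $T_{\nu,i}=S_\nu^i$,
$i\le l_{k_\nu}$, form a plegma family. Moreover $S_1(2)>k_n$, and so
$\min T_{1,1}>S_1(2)\ge h(k_n)$. By \eqref{eq:comp}, the norms of
$\sum a_\nu g(S_\nu)$ and $\sum a_\nu z_{k_\nu}$ differ by at most
$1/k_n$. Thus $g$ is bounded on $[L]^\infty$, where it generates
$(v_n)_n$.
\end{proof}

\begin{cor}\label{cor:sub}
Let $Z$ be $c_0$ or $\ell^p$, $1\le p<\infty$. If $Z$ embeds into the
space $E$ generated by a member of $\A(Y)$, then some member of $\A(Y)$
is equivalent to the usual basis of $Z$.
\end{cor}

\begin{proof}
Let $(y_k)_k$ in $E$ be equivalent to the usual basis of $Z$. Passing to
a subsequence, we may assume that it converges in each of the finite
dimensional spaces $E/E_{>m}$. The vectors $z_k=y_{2k}-y_{2k-1}$ are
again equivalent to that basis, and tend to zero in each $E/E_{>m}$.
Apply Proposition~\ref{prop:comp} to a subsequence of $(z_k)_k$ which
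generates a spreading model.
\end{proof}

\section{Finite decompositions into plegma block arrays}\label{s:dec}

This section is devoted to the decomposition theorem. Throughout, $Y$ is
a Banach space with a $1$-unconditional basis. We start with two
definitions.

\begin{defn}
The space $Y$ has \emph{property $\mathcal P$} if to each $\delta>0$
there corresponds $K\in\nn$ such that the sum of any $K$ successive
vectors of norm at least $\delta$ has norm greater than $1$.
\end{defn}

\begin{defn}
A \emph{window} on $L$ is a locally constant map $I$ from $[L]^\infty$ to
the finite, possibly empty, intervals of $\nn$ such that $I(S)<I(T)$ for
all $(S,T)\in\Plm_2(L)$. If $f$ is an array in $Y$ defined on
$[L]^\infty$, we write $If$ for the array $S\mapsto I(S)f(S)$. Arrays of
this form are called \emph{plegma block}.
\end{defn}

Thus $I(S_1),\dots,I(S_n)$ are successive for every
$(S_i)_{i=1}^n\in\Plm_n(L)$.

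\begin{thm}\label{thm:dec}
Assume that $Y$ has property $\mathcal P$. Let $f:[M]^\infty\to Y$ be an
array and $\ee>0$. Then there are $L\in[M]^\infty$, a finitely supported
$y\in Y$ and windows $I_1,\dots,I_r$ on $L$ such that
\[
 \Big\|f(S)-y-\sum_{k=1}^rI_k(S)f(S)\Big\|<\ee
 \qquad\text{for all } S\in[L]^\infty.
\]
\end{thm}

\begin{proof}
We may assume that $\|f(S)\|\le1$ for all $S$, and it suffices to obtain
the bound $3\ee$. Let $M_0=M$, and let $\varphi_0(S)$ be the least
$n\ge0$ with $\|f(S)-P_nf(S)\|<\ee$. For $k=1,2,\dots$ we shall construct
$M_k\in[M_{k-1}]^\infty$, a window $I_k$ on $M_k$ and a locally constant
map $\varphi_k:[M_k]^\infty\to\nn\cup\{0\}$ with the following
properties.
\begin{enumerate}
\item[(a)] For every $S\in[M_k]^\infty$,
\[
 \big\|P_{\varphi_{k-1}(S)}f(S)-P_{\varphi_k(S)}f(S)-I_k(S)f(S)\big\|
 <2^{-k}\ee.
\]
\item[(b)] For every $(S,T)\in\Plm_2(M_k)$,
$\varphi_k(T)\le\varphi_{k-1}(S)$.
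\item[(c)] The map $\min\{\varphi_k,k\}$ is constant on $[M_k]^\infty$.
\end{enumerate}

\smallskip
\textbf{Step 1: the construction.}
Suppose that $M_{k-1}$ and $\varphi_{k-1}$ are given. Let
$\delta=2^{-k}\ee$, and let $K$ correspond to $\delta$ by property
$\mathcal P$. Put $p_0(S)=0$, and let $p_{i+1}(S)$ be the least integer
$p>p_i(S)$ such that
\[
 \big\|(p_i(S),p]\,f(S)\big\|\ge\delta.
\]
If there is no such $p$, and in particular if $p_i(S)=\infty$, put
$p_{i+1}(S)=\infty$. The maps $p_i$ are locally constant, since they
depend only on $f(S)$. As $\|f(S)\|\le1$, the choice of $K$ gives
$p_K(S)=\infty$. Hence for each $(S,T)\in\Plm_2(M_{k-1})$ there is
exactly one $i\in\{0,\dots,K-1\}$ with
\begin{equation}\label{eq:cut}
 p_i(T)\le\varphi_{k-1}(S)<p_{i+1}(T).
\end{equation}
By Lemma~\ref{lem:ramsey} there is $M_k\in[M_{k-1}]^\infty$ such that the
same $i$ serves for all pairs in $\Plm_2(M_k)$. With this $i$, define
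\begin{align*}
 \varphi_k(S)&=\min\{p_i(S),\varphi_{k-1}(S)\},\\
 I_k(S)&=\{n\in\nn:p_{i+1}(S)\le n\le\varphi_{k-1}(S)\}.
\end{align*}
The first inequality in \eqref{eq:cut} gives (b), and the second shows
that $I_k$ is a window. The vector in (a) is the restriction of $f(S)$ to
\[
 \{n\le\varphi_{k-1}(S):p_i(S)<n<p_{i+1}(S)\}.
\]
This set is empty or has the form $(p_i(S),p]$ with $p<p_{i+1}(S)$, so
(a) follows from the minimality of $p_{i+1}(S)$. Finally we obtain (c) by
shrinking $M_k$, using Nash-Williams' theorem.

\smallskip
\textbf{Step 2: finitely many steps suffice.}
By Lemma~\ref{lem:path} there are $S_1,S_2,\dots$ with
$(S_k,S_{k+1})\in\Plm_2(M_k)$ for all $k\ge1$. Then (b) yields
\[
 \varphi_0(S_1)\ge\varphi_1(S_2)\ge\varphi_2(S_3)\ge\cdots.
\]
Let $r=\varphi_0(S_1)+1$ and $d=\varphi_r(S_{r+1})$. Since $d<r$,
property (c) forces $\varphi_r(S)=d$ for every $S\in[M_r]^\infty$. The
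array $P_df$ takes values in a finite dimensional space. By
Lemma~\ref{lem:ramsey} there are $L\in[M_r]^\infty$ and $y$ supported in
$[1,d]$ such that $\|P_df(S)-y\|<\ee$ for all $S\in[L]^\infty$. Adding
this inequality, the one defining $\varphi_0$, and (a) for $k=1,\dots,r$,
we get the bound $3\ee$.
\end{proof}

For the generated sequences the theorem has the following consequence.

\begin{cor}\label{cor:dec}
Assume that $Y$ has property $\mathcal P$. Let $f:[M]^\infty\to Y$ be an
array generating $(e_n)_n$ and let $\ee>0$. Then there are
$L\in[M]^\infty$ and windows $I_1,\dots,I_r$ on $L$ such that each $I_kf$
generates a sequence $(e^k_n)_n$ and
\begin{equation}\label{eq:dec}
 \Big\|\sum_{i=1}^na_ie_i\Big\|\le
 \sum_{k=1}^r\Big\|\sum_{i=1}^na_ie^k_i\Big\|+\ee\sum_{i=1}^n|a_i|
 \qquad\text{whenever }\sum_{i=1}^na_i=0.
\end{equation}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:dec}, and shrink $L$ by Remark~\ref{rem:gen}(ii)
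so that each $I_kf$ generates a sequence. Substitute the decomposition
into $\sum a_if(S_i)$. The vector $y$ cancels, and \eqref{eq:dec} follows
from the triangle inequality on letting $\min S_1\to\infty$.
\end{proof}

\section{The Odell--Schlumprecht space and its spreading models}
\label{s:space}

In this section we define the space $X$, prove two estimates for the
members of $\A(X)$ and derive Theorem~\ref{main}.

\subsection{The norm of the space $X$}
Fix positive integers $n_1<n_2<\cdots$ and positive reals $m_1,m_2,\dots$
such that
\begin{equation}\label{eq:param}
 \gamma:=\Big(\sum_{j=1}^\infty\frac1{m_j^2}\Big)^{1/2}<1
 \qquad\text{and}\qquad
 \lim_{j\to\infty}\frac{n_j^a}{m_j}=\infty\ \text{ for all } a>0.
\end{equation}
For instance, $m_j=2^j$ and $n_j=2^{j^2}$ will do. Let $X$ be the
completion of $c_{00}$ under a $1$-unconditional norm satisfying
\begin{equation}\label{eq:norm}
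 \|x\|=\max\Big\{\|x\|_\infty,\Big(\sum_{j=1}^\infty\|x\|_j^2\Big)^{1/2}
 \Big\},\qquad
 \|x\|_j=\frac1{m_j}\max\sum_{q=1}^{n_j}\|J_qx\|,
\end{equation}
where the last maximum is over successive finite intervals
$J_1,\dots,J_{n_j}$. To obtain such a norm, start with $\|\cdot\|_\infty$
and iterate the right side of \eqref{eq:norm}. The resulting
$1$-unconditional norms increase and, since $\gamma<1$, stay below the
$\ell^1$ norm. Their limit satisfies \eqref{eq:norm} by monotone
convergence. The spaces of \cite[Section 1]{OS}, where
$m_j=\log_2(1+n_j)$, and of \cite[Chapter 14]{AKT} both satisfy
\eqref{eq:param} and \eqref{eq:norm}.

For $x\in c_{00}$ we put $w(x)=(\|x\|_j)_j$. Thus
$\|w(x)\|_{\ell^2}\le\|x\|$.

\begin{lem}\label{lem:est}
Let $x_1,\dots,x_n$ be successive vectors in $X$ and $j\in\nn$.
\begin{enumerate}
\item[(i)] If $n=n_j$, then
$\|\sum_ix_i\|\ge\frac{n_j}{m_j}\min_i\|x_i\|$. In particular, $X$ has
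property~$\mathcal P$.
\item[(ii)] For every $n$,
$\|\sum_ix_i\|_j\le\frac{n+n_j}{m_j}\max_i\|x_i\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) is immediate from \eqref{eq:norm} and \eqref{eq:param}. For
(ii), let $J_1,\dots,J_{n_j}$ be successive intervals, and consider the
pairs $(q,i)$ with $J_qx_i\ne0$. For two such pairs, $q<q'$ implies
$i\le i'$. So a pair is determined by $q+i$, and there are at most
$n+n_j$ of them. Hence $\sum_{q,i}\|J_qx_i\|\le(n+n_j)\max_i\|x_i\|$.
\end{proof}

\subsection{The exclusion of $\ell^1$}
We treat plegma block arrays first.

\begin{prop}\label{prop:block}
If $(e_n)_n$ is generated by a plegma block array in $X$, then
$\frac1n\|e_1+\dots+e_n\|\to0$.
\end{prop}

\begin{proof}
Let $g:[M]^\infty\to X$ be the array. We may assume that $\|g(S)\|\le1$
for all $S$. Since $(e_n)_n$ is spreading, the sequence
$\|e_1+\dots+e_n\|$ is subadditive, so the limit
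$c=\lim_n\frac1n\|e_1+\dots+e_n\|$ exists. Let $\ee>0$ and choose $l$
with $\|e_1+\dots+e_l\|<(c+\ee)l$. Removing finitely many elements from
$M$, we may assume that
\begin{equation}\label{eq:l}
 \|g(S_1)+\dots+g(S_l)\|\le(c+\ee)l
 \qquad\text{for all }(S_i)_{i=1}^l\in\Plm_l(M).
\end{equation}
The space $\ell^2$ has property $\mathcal P$. Apply Theorem~\ref{thm:dec}
to the array $w\circ g$ in $\ell^2$ to get $L$, $y$ and $I_1,\dots,I_r$,
and let $d\in\nn$ be such that $y$ is supported in $[1,d]$.

Let $n$ be a multiple of $l$, let $(S_i)_{i=1}^n\in\Plm_n(L)$, and put
\[
 z=\frac1n\sum_{i=1}^ng(S_i),\qquad v=\frac1n\sum_{i=1}^nw(g(S_i)).
\]
By \eqref{eq:l}, $z$ is a sum of $n/l$ successive vectors of norm at most
$(c+\ee)l/n$. Lemma~\ref{lem:est}(ii) gives
$\|z\|_j\le(c+\ee)(1+l\,n_j/n)/m_j$, and therefore
\[
 \Big(\sum_{j\le d}\|z\|_j^2\Big)^{1/2}
 \le\gamma(c+\ee)\Big(1+\frac{l\,n_d}{n}\Big).
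\]
For each $k\le r$ the vectors $I_k(S_i)w(g(S_i))$, $i\le n$, are
successive and lie in the unit ball of $\ell^2$, so their sum has norm at
most $\sqrt n$. Since $\|z\|_j\le v(j)$ for all $j$, and $y(j)=0$ for
$j>d$, we obtain
\[
 \Big(\sum_{j>d}\|z\|_j^2\Big)^{1/2}\le\|v-y\|_{\ell^2}
 \le\ee+\frac r{\sqrt n}.
\]
Finally $\|z\|_\infty\le1/n$. Hence by \eqref{eq:norm},
\[
 \|z\|\le\frac1n+\gamma(c+\ee)\Big(1+\frac{l\,n_d}{n}\Big)
 +\ee+\frac r{\sqrt n}.
\]
The numbers $l,d,r$ do not depend on $n$. Letting $\min S_1\to\infty$ and
then $n\to\infty$, we get $c\le\gamma(c+\ee)+\ee$. As $\ee$ is arbitrary
and $\gamma<1$, it follows that $c=0$.
\end{proof}

For a nonempty finite $A\subseteq\nn$ we write
$\sigma_A=\frac1{|A|}\sum_{i\in A}e_i$.

\begin{prop}\label{prop:upper}
Let $(e_n)_n\in\A(X)$. Then $\|\sigma_A-\sigma_B\|\to0$ as
$\min\{|A|,|B|\}\to\infty$. In particular, $(e_n)_n$ is not equivalent to
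the usual basis of $\ell^1$.
\end{prop}

\begin{proof}
Given $\ee>0$, apply Corollary~\ref{cor:dec}. The coefficients of
$\sigma_A-\sigma_B$ sum to zero and each $(e_n^k)_n$ is spreading, so
\[
 \|\sigma_A-\sigma_B\|\le\sum_{k=1}^r\bigg(
 \frac{\|e^k_1+\dots+e^k_{|A|}\|}{|A|}
 +\frac{\|e^k_1+\dots+e^k_{|B|}\|}{|B|}\bigg)+2\ee.
\]
By Proposition~\ref{prop:block} the right side is less than $3\ee$ when
$|A|$ and $|B|$ are large. For the usual basis of $\ell^1$, on the other
hand, $\|\sigma_A-\sigma_B\|=2$ whenever $A$ and $B$ are disjoint.
\end{proof}

\subsection{The exclusion of $c_0$ and of $\ell^p$ for $p>1$}
Here a single nonzero piece of the decomposition is enough.

\begin{prop}\label{prop:lower}
Let $(e_n)_n\in\A(X)$ with $\|e_1-e_2\|>0$. Then there is $\theta>0$ such
that for every $j$,
\[
 \max_{\eta_i=\pm1}\Big\|\sum_{i=1}^{n_j}\eta_ie_i\Big\|
 \ge\theta\,\frac{n_j}{m_j}.
\]
In particular, no member of $\A(X)$ is equivalent to the usual basis of
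$c_0$ or of $\ell^p$, $1<p<\infty$.
\end{prop}

\begin{proof}
Let $f$ generate $(e_n)_n$, and apply Corollary~\ref{cor:dec} with
$2\ee<\|e_1-e_2\|$. By \eqref{eq:dec} there is $k$ with
$\|e_1^k-e_2^k\|>0$. Put $\theta=\|e_1^k\|>0$ and $I=I_k$.

Let $n=n_j$ and $(S_i)_{i=1}^n\in\Plm_n(L)$. The intervals $I(S_i)$ are
pairwise disjoint, so for each $\eta\in\{-1,1\}^n$ the operator
$D_\eta x=\sum_i\eta_iI(S_i)x$ has norm at most $1$ on $X$. Averaging
over $\eta$ cancels the mixed terms:
\[
 \sum_{i=1}^nI(S_i)f(S_i)
 =\frac1{2^n}\sum_\eta D_\eta\Big(\sum_{i=1}^n\eta_if(S_i)\Big).
\]
Together with Lemma~\ref{lem:est}(i), this yields
\[
 \frac{n_j}{m_j}\min_i\|I(S_i)f(S_i)\|
 \le\max_\eta\Big\|\sum_{i=1}^n\eta_if(S_i)\Big\|.
\]
Letting $\min S_1\to\infty$ we obtain the estimate. By \eqref{eq:param}
it is incompatible with an upper bound $Cn_j^{1/p}$, for any
$1<p\le\infty$.
\end{proof}

\subsection{The main theorem and iterated spreading models}
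It remains to put the above results together.

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{prop:upper} and~\ref{prop:lower}, no member of
$\A(X)$ is equivalent to the usual basis of $c_0$ or of $\ell^p$,
$1\le p<\infty$. By Corollary~\ref{cor:sub}, none of these spaces embeds
into the space generated by a member of $\A(X)$. By Lemma~\ref{lem:incl}
this applies to the spreading models of $X$ of every order.

The unit vectors form an unconditional basis of $X$. If a sequence
$(x_n)_n$ in $X$ were equivalent to the usual basis of $c_0$ or $\ell^1$,
then some restriction of the array $S\mapsto x_{\min S}$ would generate a
sequence equivalent to that basis, which is impossible. By James' theorem
$X$ is reflexive.
\end{proof}

We close with the consequences drawn in \cite{AKT}. Following \cite{OS},
write $Y\to E$ if $E$ is generated by a classical spreading model of a
seminormalized basic sequence in $Y$.

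\begin{cor}\label{cor:iter}
Every member of $\A(X)$ generates a reflexive space. Moreover, if
$X\to E_1\to\dots\to E_k$, then $E_k$ contains no isomorphic copy of
$c_0$ or $\ell^p$, $1\le p<\infty$.
\end{cor}

\begin{proof}
Let $(e_n)_n\in\A(X)$ generate $E$. By Proposition~\ref{prop:upper} there
is $e\in E$ with $\sigma_A\to e$ as $|A|\to\infty$. Put $e_n'=e_n-e$.
Approximating $e$ by averages $\sigma_A$ with $\min A$ large, we see that
$(e_n')_n$ is spreading. Let $a_1,\dots,a_n\in\rr$, $q\le n$, $m\in\nn$
and $A=[q,q+m]$. For every $t\in A$ the vector
\[
 \sum_{i<q}a_ie'_i+a_qe'_t+\sum_{q<i\le n}a_ie'_{i+m}
\]
has norm $\|\sum_ia_ie'_i\|$. Averaging over $t$ we get
\[
 \Big\|\sum_{i\ne q}a_ie'_i\Big\|
 \le\Big\|\sum_ia_ie'_i\Big\|+|a_q|\,\|\sigma_A-e\|,
\]
and the last term tends to zero as $m\to\infty$. So $(e_n')_n$ is either
zero or an unconditional basic sequence. Its closed span has codimension
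at most one in $E$ and, by the preceding proof, contains neither $c_0$
nor $\ell^1$. By James' theorem $E$ is reflexive.

Consequently every seminormalized basic sequence in $E$ is weakly null,
and hence norm null in each finite dimensional quotient $E/E_{>m}$. By
Proposition~\ref{prop:comp} its spreading models belong to $\A(X)$.
Starting from Lemma~\ref{lem:incl}, induction on $k$ shows that $E_k$ is
generated by a member of $\A(X)$, and the proof of Theorem~\ref{main}
gives the conclusion.
\end{proof}

\end{document}
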